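# Li–Yau and Aronson–Bénilan estimates for the critical Keller–Segel system in the optimal class of initial measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbar, Fernández-Jiménez and Santambrogio proved the scale-invariant bounds $\Delta v\ge -C/t$ and $\|\rho_t\|_\infty\le C/t$ for the Keller–Segel system with critical exponent and small mass, where $v$ is the effective pressure. We determine, in every dimension $d\ge2$, exactly when this pair of estimates holds. It holds for all times if and only if the mass is less than the critical mass $M_c$. It holds for short times, whatever the total mass, if and only if every atom of the initial measure is lighter than $M_c$. No moment or free-energy condition is needed. At the critical mass we obtain global estimates for every initial measure other than a Dirac mass. They are uniform for large times if $d>2$, and grow like $\log t$ if $d=2$. Finally, we show that the best constant in $\Delta v\ge-C/t$ diverges as the mass increases to $M_c$, although every self-similar solution satisfies the inequality with $C=1$.

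## 1. Introduction

For $d\ge2$ and $m=2-\frac2d$ we consider
$$
\partial_t\rho=\Delta\rho^m-\operatorname{div}(\rho\nabla u),\qquad \nabla u=\nabla\Gamma*\rho\qquad\text{in }(0,T)\times\mathbb R^d,\tag{KS}
$$
where $\Gamma$ is the fundamental solution of $-\Delta$. The system describes cells that diffuse while climbing the gradient of a signal they emit. For this exponent it is invariant under the mass-preserving dilations
$$
\rho(t,x)\mapsto\lambda^d\rho(\lambda^dt,\lambda x).\tag{1.1}
$$
A critical mass $M_c$ separates global existence from possible blow-up. It equals $8\pi$ in the plane [BDP]. For $d>2$ it is the mass of the compactly supported radial steady state, the Lane–Emden profile [BCL, Proposition 3.5].

Let $P(s)=\log s$ if $d=2$ and $P(s)=\frac m{m-1}s^{m-1}$ if $d>2$. Put $p=P(\rho)$ and $v=p-u$, so that
$$
\partial_t\rho=\operatorname{div}(\rho\nabla v),\qquad \Delta v=\Delta p+\rho .
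$$
In the absence of the drift, the inequalities of Li–Yau [LY] and Aronson–Bénilan [AB] give $\Delta p\ge-1/t$. Much of their strength lies in their independence of the initial datum.

Elbar, Fernández-Jiménez and Santambrogio [EFS] extended these inequalities to (KS). For small mass ($M<2\pi$ in the plane) they prove $\Delta v\ge-C(M)/t$ and $\|\rho_t\|_\infty\le C(M)/t$. For the remaining masses $M\le M_c$ they require finite free energy, and obtain bounds $C(T)(1+1/t)$ that depend on the datum. In the plane they also assume a logarithmic moment. We remove these restrictions and identify the exact range of the scale-invariant estimates.

**Definition 1.1 (Solutions).** A *solution* on $(0,T)$ is a narrowly continuous curve of nonnegative densities $\rho_t$, of constant mass $M\in(0,\infty)$, which belongs to $L^\infty_{\rm loc}((0,T);L^\infty(\mathbb R^d))$ and satisfies (KS) in distributions. It has *trace* $\mu$ if $\rho_t\to\mu$ narrowly as $t\downarrow0$. It is *global* if $T=\infty$.

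**Definition 1.2 (Self-similar profiles).** For $\kappa>0$, let $h$ be the radial solution of
$$
\Delta h+P^{-1}(h)=-1,\qquad h(0)=P(\kappa),
$$
where $P^{-1}=0$ on $(-\infty,0]$ if $d>2$. Set $U_\kappa=P^{-1}(h)$ and $\mathsf M(\kappa)=\int U_\kappa$. Then $t^{-1}U_\kappa(t^{-1/d}x)$ solves (KS). For $0\le M<M_c$ define
$$
\kappa_M=\inf\{\kappa>0:\mathsf M(\kappa)>M\}.
$$

By Lemma 3.3 below, $\kappa_0=0$, $\mathsf M(\kappa_M)=M$ for $M>0$, and $\kappa_M\asymp M^{2/d}$ as $M\downarrow0$. Moreover, as $M\uparrow M_c$,
$$
\kappa_M\asymp\frac{|\log(8\pi-M)|}{8\pi-M}\quad(d=2),\qquad \kappa_M\asymp\frac1{M_c-M}\quad(d>2).\tag{1.2}
$$

### 1.1 Main results

Inequalities for Laplacians are understood in distributions, at each fixed time.

**Theorem 1.3 (Li–Yau and Aronson–Bénilan estimates).** *Let $d\ge2$, and let $\mu$ be a nonnegative measure of finite mass $M>0$.*

**i) Subcritical mass.** *If $M<M_c$, then $\mu$ is the trace of a global solution. Every solution of mass $M$ satisfies*
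$$
\|\rho_t\|_\infty\le\frac{\kappa_M}t,\qquad \Delta v_t\ge-\frac{1+C_d\min\{\kappa_M,\kappa_M^2\}}{t}.
$$

**ii) Arbitrary mass.** *Suppose that all atoms of $\mu$ have mass less than $M_c$. Equivalently, for some $a$ and $R>0$,*
$$
\sup_x\mu(B_R(x))\le a<M_c.\tag{1.3}
$$
*For each $K>\kappa_a$ there is $c=c(d,M,a,K)>0$ such that $\mu$ is the trace of a solution on $(0,cR^d)$, and every solution with trace $\mu$ satisfies*
$$
\|\rho_t\|_\infty\le\frac Kt,\qquad\Delta v_t\ge-\frac{1+C_d(1+M^{2/d})K}{t}\qquad\text{for }t<cR^d.
$$

**iii) Critical mass.** *Suppose that $M=M_c$ and that $\mu$ is not a Dirac mass, and choose $a,R$ as in (1.3). Then $\mu$ is the trace of a global solution. Every solution with trace $\mu$ satisfies $\|\rho_t\|_\infty\le C\omega(t)$ and $\Delta v_t\ge-C\omega(t)$, where $C=C(d,a)$ and*
$$
\omega(t)=\frac1t+\frac{\log(2+t/R^2)}{R^2}\quad(d=2),\qquad \omega(t)=\frac1t+\frac1{R^d}\quad(d>2).
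$$

In each case, a bound of the same order follows for $\Delta p=\Delta v-\rho$. The constant $\kappa_M$ in i) is attained by a self-similar solution. If $\mu$ has no atoms, ii) gives $\Delta p_t\ge-(1+o(1))/t$ as $t\downarrow0$, which is the classical constant, for every total mass.

For $M\le M_c$, let $C^*(M)\in[0,\infty]$ be the smallest constant such that $\Delta v_t\ge-C^*(M)/t$ for all $t>0$ and all global solutions of mass $M$.

**Theorem 1.4 (Sharpness).** *Let $d\ge2$.*

**i)** *Let $\rho$ be a solution with trace $\mu$. If either $\Delta p_t\ge-C/t$ or $\|\rho_t\|_\infty\le C/t$ holds for all small $t$, then every atom of $\mu$ has mass less than $M_c$. If either holds on $(0,\infty)$, then $M<M_c$.*

**ii)** *We have $C^*(M)\to\infty$ as $M\uparrow M_c$, and $C^*(M_c)=\infty$. If $d>2$ and $M<M_c$ is close to $M_c$, then*
$$
c_d(M_c-M)^{-2/d}\le C^*(M)\le C_d(M_c-M)^{-1}.
$$

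Thus the dependence on the datum in Theorem 1.3 iii) cannot be removed, even from the estimate on $\Delta v$ alone. We do not determine the exact divergence rate of $C^*(M)$, and we do not address uniqueness for measure data.

### 1.2 Comparison with the literature

**Pressure estimates.** The quantity $\Delta v$, its evolution equation, and the idea of writing the kernel of the trace-free part of $D^2u$ as a Laplacian come from [EFS]. That paper bounds $\rho$ through $\inf\Delta v$, and smallness of the mass is used to close the resulting differential inequality. Here we control the density by comparison and show that any bound $K/t$, however large $K$ is, implies the pressure estimate.

**Bounds on the density.** Symmetrization for (KS) is due to Díaz, Nagai and Rakotoson [DNR] and, for degenerate diffusion, to Kim and Yao [KY]. The self-similar solutions appear in [BKLN, BCL]. We do not claim the density bound in Theorem 1.3 i) as new. Nagai [Na] obtained it in the plane for integrable data, and for regular data with $d>2$ it follows from the arguments of [KY, Ya]. Smoothing estimates are also the subject of recent work of Lisini and Mainini [LM]. Our addition is a localized comparison principle which, combined with the pressure estimate, handles arbitrary total mass.

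**Measure data.** In the plane, local existence and smoothing for measures with atoms lighter than $8\pi$ are known [BM, BZ]. See [We, FT] for global existence without moment conditions. We know of no counterpart of Theorem 1.3 ii) for $d>2$.

**Critical mass.** For $d>2$, Yao [Ya] proved uniform boundedness for bounded continuous data with finite second moment, and we use the same stationary barrier. In the plane, Buseghin and Collot [BC] proved that $\|\rho_t\|_\infty\asymp\log t$ for all integrable critical data with finite second moment, after the construction of examples in [GM]. The growth rate of the density in Theorem 1.3 iii) is therefore optimal. Our upper bound needs no moment and comes from an explicit barrier.

### 1.3 Notation and functional setting

Constants $c_d,C_d$ depend only on $d$. We write $\omega_d=|B_1|$ and $\sigma_d=d\omega_d$. For $d>2$, the free energy $\mathcal F[\rho]=\frac1{m-1}\int\rho^m-\frac12\int\rho u$ satisfies the virial identity
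$$
(d-2)\mathcal F[\rho]=-\int\rho\,x\cdot\nabla v.\tag{1.4}
$$
The following facts are proved in Section 6, independently of the other sections.

**Proposition 1.5.**

(a) *Every nonzero $0\le\rho_0\in L^1\cap L^\infty$ is the trace of a solution on $(0,\|\rho_0\|_\infty^{-1})$ with $\|\rho_t\|_\infty\le(\|\rho_0\|_\infty^{-1}-t)^{-1}$. Two bounded solutions with the same trace coincide.*

(b) *Let $\rho$ be a solution and $0<t_0<t_1<t_2<T$. On $[t_1,t_2]\times\mathbb R^d$ it is Hölder continuous, with constants depending only on $d$, $M$, $t_1-t_0$ and $\sup_{[t_0,t_2]}\|\rho_t\|_\infty$. It tends uniformly to zero as $|x|\to\infty$. It is $C^{1,2}$ on $\{\rho>0\}$, and everywhere positive if $d=2$.*

(c) *On this strip, $\rho$ is the uniform limit of spatially smooth classical solutions $\rho^\varepsilon=\varepsilon+n^\varepsilon$ of*
$$
\partial_t\rho=\Delta\rho^m-\operatorname{div}(\rho\nabla u),\qquad\nabla u=\nabla\Gamma*(\rho-\varepsilon).\tag{1.5}
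$$
*Here $n^\varepsilon\ge0$ and $\int n^\varepsilon_t\to M$ uniformly in $t$. For fixed $\varepsilon$, the function $n^\varepsilon$ and its spatial derivatives tend uniformly to zero at infinity.*

In particular, a solution can be continued as long as it stays bounded.

Splitting the convolution gives $\|\nabla u\|_\infty\le C_dM^{1/d}\|\rho\|_\infty^{1-1/d}$. Hence, if $\|\rho_t\|_\infty\le K/t$, then for $0\le s\le t$ and $\phi\in C_b^2$,
$$
\Big|\int\phi\,d\rho_t-\int\phi\,d\rho_s\Big|\le C(d,M,K)\big(t^{1/d}\|\nabla\phi\|_\infty+t^{2/d}\|\Delta\phi\|_\infty\big).\tag{1.6}
$$

**Lemma 1.6 (Compactness).** *Let $\rho^j$ be solutions on $(0,T_j)$, $T_j\to T$, with bounded masses and $\|\rho^j_t\|_\infty\le K/t$. Suppose their traces converge vaguely to $\mu\ne0$. Then a subsequence converges locally uniformly to a solution on $(0,T)$ with trace $\mu$.*

*Proof.* Proposition 1.5(b) gives a locally uniform limit $\rho$. The drifts converge locally uniformly, because the masses are bounded and $\nabla\Gamma$ vanishes at infinity. So $\rho$ solves (KS), and it satisfies (1.6) with $\rho_0=\mu$ for compactly supported $\phi$. Dilating a cutoff shows that each $\rho_t$ has mass $\mu(\mathbb R^d)$. This upgrades vague continuity to narrow continuity, including at $t=0$. ∎

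### 1.4 Structure of the paper

Section 2 derives the pressure estimate from a density bound. Section 3 establishes the density bounds. Theorem 1.3 is proved in Section 4 and Theorem 1.4 in Section 5. Section 6 justifies the approximation and regularity used along the way.

## 2. Differential inequality for the Laplacian of the pressure

**Proposition 2.1.** *There is $\gamma_d>0$ with the following property. If a solution of mass $M$ satisfies $\|\rho_t\|_\infty\le K/t$ for $0<t\le t_2$, then $\Delta v_t\ge-A/t$ for those times, where $A$ is the positive root of*
$$
A^2-A=\gamma_d\big(K^2+M^{2/d}K(A+K)\big).
$$
*In particular,*
$$
A-1\le C_d\min\big\{(1+M^{2/d})K,\ K^2+M^{2/d}K(1+K)\big\}.\tag{2.1}
$$

The proof uses two lemmas. Write $S_f=D^2f-\frac1d(\Delta f)\,\mathrm{Id}$.

**Lemma 2.2.** *For a smooth positive solution of (1.5), the function $w=\Delta(p-u)$ satisfies*
$$
\partial_tw\ge m\rho^{m-1}\Delta w+\big(\nabla v+(2m-1)\nabla p\big)\cdot\nabla w+w^2+\varepsilon w-\tfrac12|S_u|^2.
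$$

*Proof.* We have $\partial_tp=\nabla p\cdot\nabla v+m\rho^{m-1}w$ and $\nabla(m\rho^{m-1})=(m-1)\nabla p$. Take the Laplacian of the first identity and add $\partial_t\rho=\nabla\rho\cdot\nabla v+\rho w$. Since $w=\Delta p+\rho-\varepsilon$, this produces the stated derivative terms, together with
$$
2D^2p:D^2v+(m-1)w\Delta p+\rho w=2(S_v+S_u):S_v+w(\Delta p+\rho).
$$
Here we used $\frac2d+m-1=1$. The right side is at least $-\frac12|S_u|^2+w(w+\varepsilon)$. ∎

**Lemma 2.3.** *Let $\rho=\varepsilon+n\le\Lambda$ be smooth, with $n\ge0$, $\int n=M$ and $\Delta P(\rho)\ge-\alpha$, where $\alpha>0$. If $\nabla u=\nabla\Gamma*n$, then*
$$
\tfrac12|S_u|^2\le\gamma_d\big(\Lambda^2+M^{2/d}\Lambda\alpha\big).
$$

*Proof.* We estimate at the origin. Each entry of $S_u(0)$ has the form $\mathrm{p.v.}\int nY|y|^{-d}\,dy$, where $Y=Y(y/|y|)$ is a spherical harmonic of degree two. Set $r^2=\Lambda^{1-2/d}/\alpha$. Let $\chi$ be a radial cutoff at scale $r$, equal to one on $B_r$ and supported in $B_{2r}$.

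*Step 1: the near part.* Since $P^{-1}$ is convex, $\Delta n\ge-\alpha\Lambda^{2/d}$. Thus $g=n+\alpha\Lambda^{2/d}|y|^2/(2d)$ is subharmonic, and $0\le g\le C_d\Lambda$ on $B_{2r}$. Put $\varphi=\chi|y|^{2-d}$. Away from the origin, $\zeta=\Delta\varphi$ is supported in $\{r\le|y|\le2r\}$, satisfies $\int|\zeta|\le C_d$, and
$$
\Delta(\varphi Y)=\zeta Y-2d\,\chi Y|y|^{-d}.
$$
Because $Y$ has zero spherical mean, the boundary terms on small spheres vanish in the limit, and the radial function $g-n$ contributes nothing. Hence
$$
2d\ \mathrm{p.v.}\!\int n\chi Y|y|^{-d}=\int g\zeta Y-\int\varphi Y\Delta g.
$$
Moreover $\Delta g\ge0$, and $\int\varphi\Delta g=\int g\zeta-(d-2)\sigma_dg(0)\le C_d\Lambda$. The near part is therefore at most $C_d\Lambda$ in absolute value.

*Step 2: the far part.* With $L^d=M/\Lambda$,
$$
\int_{|y|>r}n|y|^{-d}\le\sigma_d\Lambda\log_+(L/r)+ML^{-d}\le C_d\Lambda(1+L/r).
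$$
Since $(L/r)^2=M^{2/d}\alpha/\Lambda$, the lemma follows. ∎

*Proof of Proposition 2.1.* Fix $t_1\in(0,t_2)$ and $A'>A$, and write $\theta=t-t_1$. For small $\varepsilon$, the approximations in Proposition 1.5(c) satisfy $\rho^\varepsilon\le K/\theta$ on $(t_1,t_2]$. The function $w+A'/\theta$ is positive near $t=t_1$ and near spatial infinity.

Suppose it has a first zero. There $w=-A'/\theta$ is a spatial minimum and $\partial_tw\le A'/\theta^2$. At that time, $\Delta p\ge-(A'+K)/\theta$ everywhere. The two lemmas give
$$
A'\ge A'^2-\varepsilon t_2A'-\gamma_d\big(K^2+(M+o(1))^{2/d}K(A'+K)\big).
$$
This is impossible for small $\varepsilon$. Now let $\varepsilon\to0$, then $t_1\downarrow0$ and $A'\downarrow A$. ∎

We also need a converse, which is a local form of the mean-value estimate in [EFS, Section 3].

**Lemma 2.4.** *If $\rho\ge0$ is continuous, $\Delta P(\rho)\ge-\alpha$ in $B_r(x)$ with $\alpha\ge0$, and $\int_{B_r(x)}\rho\le N$, then*
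$$
\rho(x)\le C_d(\alpha N^{2/d}+Nr^{-d}).
$$

*Proof.* Assume $\rho(x)>0$ and define $s$ by $N/(\omega_ds^d)=\rho(x)/2$. If $s\ge r$, we are done. Otherwise the mean-value and Jensen inequalities give $P(\rho(x))\le P(\rho(x)/2)+C_d\alpha s^2$. Thus $\rho(x)^{1-2/d}\le C_d\alpha(N/\rho(x))^{2/d}$. ∎

## 3. $L^\infty$ estimates on the density

### 3.1 A localized comparison principle

Let $\rho$ be a solution, and let $[t_1,t_2]\subset(0,T)$. Let $\Omega_t=B_r(X(t))$, where $X$ is continuous and $0<r\le\infty$. Define
$$
k(t,s)=\sup_{|E|=s}\int_E\rho_t\mathbf 1_{\Omega_t}.
$$
This function is continuous and concave in $s$, and $\partial_sk(t,0)=\sup_{\Omega_t}\rho_t$. We compare it with solutions of
$$
W_t\ge d^2\omega_d^{2/d}s^{2-2/d}\,\partial_s(W_s^m)+WW_s.\tag{3.1}
$$
For a radial solution of (KS), the mass in the centered ball of volume $s$ satisfies (3.1) with equality wherever the density is positive.

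**Proposition 3.1.** *Let $\eta\ge0$. Suppose that $\int_{\Omega_t}\rho_t\le N$, and that $\rho_t\le\eta$ on $\partial\Omega_t$, for all $t\in[t_1,t_2]$. Let $W\ge0$ be continuous and nondecreasing in $s$, with $W(t,\infty)\ge N$. On $\{s>0,\ W<N\}$ assume that $W$ is $C^{1,2}$, that $W_s>\eta$, and that (3.1) holds. If $k\le W$ at time $t_1$, then $k\le W$ on $[t_1,t_2]$.*

*Proof.* Choose $L>\sup_{[t_1,t_2]}\|\rho_t\|_\infty$. If the conclusion fails, $e^{-Lt}(k-W)$ attains a positive maximum at some $(t_0,s_0)$ with $t_0>t_1$ and $s_0>0$. Indeed, $(N-W)_+\to0$ uniformly as $s\to\infty$, by Dini's theorem. At this point $W<N$, so $\tau:=W_s(t_0,s_0)>\eta$.

*Step 1: the time derivative.* Put $f=\rho_{t_0}\mathbf 1_{\Omega_{t_0}}$. The number $\tau$ is a supergradient of $k(t_0,\cdot)$ at $s_0$. Hence $\tau<L$, and there is a set $E$ with
$$
\{f>\tau\}\subset E\subset\{f\ge\tau\},\qquad|E|=s_0,\qquad\int_Ef=k(t_0,s_0).
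$$
Superlevel sets of $f$ above $\eta$ are relatively compact in $\Omega_{t_0}\cap\{\rho_{t_0}>0\}$, where the equation holds classically. Since $k(t,s_0)\ge\int_E\rho_t$ for $t$ near $t_0$, maximality gives
$$
\int_E\partial_t\rho-W_t\ge L(k-W).\tag{3.2}
$$

*Step 2: the drift.* We have $\nabla(f-\tau)_+=\mathbf 1_E\nabla\rho$ almost everywhere. Therefore
$$
-\int_E\operatorname{div}(\rho\nabla u)=-\int_{\mathbb R^d}\operatorname{div}\big((f-\tau)_+\nabla u\big)+\tau\int_E\rho=\tau k.\tag{3.3}
$$
The mass outside $\Omega_{t_0}$ does not enter this identity.

*Step 3: the diffusion.* For $\sigma>\eta$ let $G(\sigma)=-\int_{\{f>\sigma\}}\Delta\rho^m$. Since $\Delta\rho^m=0$ almost everywhere on each level set, $G$ is continuous and $G(\tau)=-\int_E\Delta\rho^m$. We claim that
$$
G(\tau)\ge-d^2\omega_d^{2/d}s_0^{2-2/d}m\tau^{m-1}W_{ss}.\tag{3.4}
$$
Let $\zeta_h(\sigma)=h^{-2}(h-|\sigma-\tau|)_+$. Integration by parts gives
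$$
\int\zeta_h(f)\,mf^{m-1}|\nabla f|^2\,dx=\int\zeta_hG\,d\sigma\longrightarrow G(\tau)\qquad(h\downarrow0).
$$
So $G(\tau)\ge0$, which proves (3.4) when $W_{ss}\ge0$.

Otherwise fix $0<\gamma<-W_{ss}$. For $s$ near $s_0$,
$$
k(t_0,s)\le k(t_0,s_0)+\tau(s-s_0)-\tfrac\gamma2(s-s_0)^2.
$$
Consider $\Phi(\sigma)=\int(f-\sigma)_+=\sup_s(k(t_0,s)-\sigma s)$. By concavity of $k$, for small $h$,
$$
\Phi(\tau\pm h)\le\Phi(\tau)\mp hs_0+\frac{h^2}{2\gamma}.
$$
The convex function $\Phi$ is thus differentiable at $\tau$, so $|\{f>\sigma\}|\to s_0$ as $\sigma\to\tau$. Also,
$$
\int\zeta_h(f)\,dx=\frac{\Phi(\tau+h)+\Phi(\tau-h)-2\Phi(\tau)}{h^2}\le\frac1\gamma .
$$
The coarea formula and the isoperimetric inequality give
$$
\int\zeta_h(f)|\nabla f|\ge d\omega_d^{1/d}s_0^{1-1/d}-o(1).
$$
Apply Cauchy–Schwarz, let $h\downarrow0$, and then let $\gamma\uparrow-W_{ss}$. This proves (3.4).

By (3.1), (3.3) and (3.4), the left side of (3.2) is at most $\tau(k-W)$. This contradicts $\tau<L$. ∎

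### 3.2 Self-similar barriers

Let $\mathsf W_\kappa(s)$ be the mass of $U_\kappa$ in the centered ball of volume $s$.

**Corollary 3.2.** *Suppose $\mathsf W_\kappa(s_N)=N>0$ for some finite $s_N$. If, for $t\in[t_1,t_2]$,*
$$
\int_{\Omega_t}\rho_t\le N,\qquad\rho_t\le\frac{\mathsf W_\kappa'(s_N)}{2(t_2-t_1)}\ \text{ on }\partial\Omega_t,
$$
*then $\rho_{t_2}\le\kappa/(t_2-t_1)$ in $\Omega_{t_2}$.*

If $N<\mathsf M(\kappa)$, such an $s_N$ exists and $\mathsf W_\kappa'(s_N)>0$.

*Proof.* Take $W=\mathsf W_\kappa(s/(t-t_1+\sigma))$ with $0<\sigma<t_2-t_1$. By concavity, for small $\sigma$,
$$
W(t_1,s)\ge N\min\{1,s/(\sigma s_N)\}\ge k(t_1,s).
$$
Apply Proposition 3.1 and compare the slopes at $s=0$. ∎

**Lemma 3.3.** *The function $\mathsf M$ is continuous, $\mathsf M<M_c$, and*
$$
c_d\Big(\frac\kappa{1+\kappa}\Big)^{d/2}\le\mathsf M(\kappa)\le C_d\kappa^{d/2}.
$$
*As $\kappa\to\infty$, the difference $M_c-\mathsf M(\kappa)$ is comparable to $(\log\kappa)/\kappa$ if $d=2$, and to $1/\kappa$ if $d>2$. For $d>2$ and large $\kappa$, the support of $U_\kappa$ has radius at most $C_d\kappa^{-1/d}$.*

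*Proof.* The function $h$ in Definition 1.2 decreases radially, and
$$
P(\kappa)-\frac{1+\kappa}{2d}|x|^2\le h\le P(\kappa)-\frac{|x|^2}{2d}.
$$
This gives the two-sided bound and, by dominated convergence, continuity.

Write $b=1/\kappa$ and $U_\kappa(x)=\kappa V_b(\kappa^{1/d}x)$. Then $V_b(0)=1$, and $\Delta P(V_b)+V_b=-b$ where $V_b>0$.

*Dimension $d=2$.* Put $z=|x|^2$ and $j(z)=\pi\int_0^zV_b\,dz$. The equation becomes $4z(\log V_b)'=-j/\pi-bz$. Multiplying by $j'$ and integrating gives
$$
4zj'=4j\Big(1-\frac j{8\pi}\Big)-b\int_0^z\sigma j'(\sigma)\,d\sigma.\tag{3.5}
$$
Thus $j<8\pi$, and $j/(z(8\pi-j))$ decreases from its initial value $1/8$. Consequently $j\le8\pi z/(8+z)$, and hence
$$
V_b\ge(1+z/8)^{-2}e^{-bz/4}.
$$
Integrating this bound gives $8\pi-\mathsf M\le Cb\log(1/b)$ for small $b$. Letting $z\to\infty$ in (3.5) gives $4\mathsf M(1-\mathsf M/8\pi)=\pi b\int_0^\infty zV_b\,dz$. The right side is always positive, and is at least $cb\log(1/b)$ for small $b$.

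*Dimension $d>2$.* The function $V_0$ is the Lane–Emden steady state of mass $M_c$. Suppose $\mathsf M(\kappa)\ge M_c$. Since $U_\kappa$ has compact support, Corollary 3.2 applies to $\rho\equiv V_0$ with $N=M_c$ and $r=\infty$. It gives $1\le\kappa/t$ for all $t$, which is absurd.

The nonlinearity $P^{-1}$ is $C^1$, and the pressure of $V_0$ vanishes transversally at a radius $R_0$. So, near $b=0$, the supports of $V_b$ are uniformly bounded and $b\mapsto V_b$ is $C^1$ in the uniform norm. On the support of $V_b$ we have $\nabla v=-bx/d$, so (1.4) gives
$$
\mathcal F[V_b]=\frac b{d(d-2)}\int|x|^2V_b .
$$
On the support of $V_0$, the function $v$ equals the constant $-M_c\Gamma(R_0)$. Differentiating at $b=0$ therefore yields
$$
-M_c\Gamma(R_0)\,\frac d{db}\Big|_{b=0}\int V_b=\frac1{d(d-2)}\int|x|^2V_0>0.
$$
Hence $M_c-\int V_b\asymp b$. ∎

### 3.3 Critical mass

**Proposition 3.4.** *Let $\rho$ be a solution and let $t\ge t_1>0$.*

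(a) *If $d>2$ and $M\le M_c$, then $\|\rho_t\|_\infty\le C_d\|\rho_{t_1}\|_\infty$.*

(b) *If $d=2$, $M=8\pi$ and $\rho\le\Lambda$ on $[t_1/2,t_1]$, then $\|\rho_t\|_\infty\le C(\Lambda,t_1)\log(2+t)$.*

*Proof.* We use Proposition 3.1 with $r=\infty$, $\eta=0$ and $N=M_c$.

For (a), let $\mathsf W$ be the mass function of $V_0$, and $s_*$ the volume of its support. The stationary barrier $\mathsf W(\lambda s)$, with $\lambda=s_*\|\rho_{t_1}\|_\infty/M_c$, dominates $k(t_1,\cdot)$ by concavity. Its slope at zero is $\lambda$. This proves (a). We prove (b) in three steps.

*Step 1: a change of unknown.* Write $s=\pi z$ and
$$
W=8\pi\frac{\beta ze^h}{1+\beta ze^h},\qquad\beta=\beta(t)>0,\quad h=h(t,z).
$$
Substitution turns (3.1) into
$$
\frac{\beta'}\beta+h_t+4zh_z^2-4zh_{zz}\ge\frac{8h_z(1+zh_z)}{1+\beta ze^h}.\tag{3.6}
$$

*Step 2: an explicit barrier.* Let $\ell(y)=\log(1/y)-2+2\sqrt y$ for $0<y\le1$, and $\ell(y)=0$ for $y\ge1$. This function is $C^1$, convex and nonincreasing. For $y\le1$ we have $-y\ell'=1-\sqrt y$ and $y\ell\le\sqrt y$. Thus $-y\ell'+y\ell/4\le1$ everywhere.

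For $t\ge t_*=e^3$, set
$$
L=\ell(1/t)\ge\log t-2,\qquad y=\frac{1+z}t,\qquad h=\frac14\int_{1/t}^y\Big(1-\frac{\ell(\sigma)}L\Big)d\sigma .
$$
With $q=1-\ell(y)/L\in[0,1]$, and using $L'\ge0$, we find
$$
h_z=\frac q{4t},\qquad h_t\ge-\frac{yq}{4t},\qquad4zh_{zz}\le-\frac{y\ell'(y)}{tL}.
$$
It follows that
$$
h_t+4zh_z^2-4zh_{zz}\ge-\frac{yq(1-q)}{4t}-\frac1{4t^2}+\frac{y\ell'(y)}{tL}\ge-\frac1{tL}-\frac1{4t^2}.
$$
The function $h_z$ is concave in $z$ and vanishes at $z=0$. Hence $h_z\le z/(4tL)$ and $1+zh_z\le1+2h\le2e^h$. The right side of (3.6) is therefore at most $4/(tL\beta)$.

So (3.6) holds as soon as $\beta'\ge(\beta+4)/(tL)+\beta/(4t^2)$. This is satisfied by
$$
\beta(t)=6e^{-1/(4t)}(\log t-2)-4\ge1.
$$
The resulting barrier has $W_s>0$, $W(t,\infty)=8\pi$ and $W_s(t,0)=8\beta(t)$. Also,
$$
W(t_*,s)\ge\min\{4s,4\pi\},\qquad8\pi-W(t_*,s)\le Ce^{-cs}.\tag{3.7}
$$

*Step 3: the initial ordering.* The drift is bounded on $[t_1/2,t_1]$. Aronson's lower bound for linear parabolic equations with bounded coefficients [Ar] gives $\rho_{t_1}\ge c_1e^{-C_1|\cdot|^2}*\rho_{t_1/2}$. Among sets of given area, a Gaussian has the most mass on the disc with the same center. Consequently
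$$
k(t_1,s)\le\min\{\Lambda s,\ 8\pi-c_2e^{-C_2s}\},
$$
with constants depending only on $\Lambda$ and $t_1$.

Use the first inequality in (3.7) for $s\le4\pi/\Lambda$, and the second for larger $s$. This gives $k(t_1,s)\le W(t_*,\lambda s)$ for a large $\lambda=\lambda(\Lambda,t_1)$. Comparison with $W(t_*+\lambda(t-t_1),\lambda s)$, which also satisfies (3.1), proves (b). ∎

## 4. Proof of the Li–Yau and Aronson–Bénilan estimates

### 4.1 Subcritical mass

Apply Corollary 3.2 with $r=\infty$, $N=M$, and any $\kappa$ such that $\mathsf M(\kappa)>M$. Letting $t_1\downarrow0$ and taking the infimum over $\kappa$ gives $\|\rho_t\|_\infty\le\kappa_M/t$. Since $M^{2/d}\le C_d\min\{1,\kappa_M\}$, the pressure estimate follows from (2.1).

The solutions starting from mollifications of $\mu$ are global, by this bound and Proposition 1.5(a). Lemma 1.6 produces a global solution with trace $\mu$. This proves Theorem 1.3 i). ∎

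### 4.2 Arbitrary mass

*Step 1: bounded data.* Let $\mu=\rho_0$ be bounded, and let $\rho$ be the maximal continuation of the solution in Proposition 1.5(a). Choose $\kappa<K$ with $\mathsf M(\kappa)>a$. Then fix $N\in(a,\mathsf M(\kappa))$ and $\sigma\in(0,1)$ with $\kappa/(1-\sigma)<K$.

Suppose that $t\|\rho_t\|_\infty$ reaches $K$ for the first time at $t_0$. By (1.1) and a translation, we may assume $t_0=1$ and $\rho_1(0)=K$. We show that the rescaled radius $R$ is bounded in terms of $d,M,a,K$. All constants below depend only on these parameters.

Proposition 2.1 gives $\Delta p_t\ge-C/t$ on $(0,1]$. Divide $B_R$ into $J=\lfloor\sqrt R\rfloor$ concentric annuli of equal width. One of them has initial mass at most $M/J$. Let $r$ be its middle radius. For large $R$, (1.6), applied to cutoffs varying on the scale $\sqrt R$, gives for $t\le1$
$$
\int_{B_r}\rho_t\le a+CR^{-1/2},\qquad\sup_{|x|=r}\int_{B_1(x)}\rho_t\le CR^{-1/2}.
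$$
By Lemma 2.4, $\rho\le CR^{-1/d}$ on $[\sigma,1]\times\partial B_r$. If $R$ is large enough, Corollary 3.2 applies on $[\sigma,1]\times B_r$ and yields
$$
K=\rho_1(0)\le\frac\kappa{1-\sigma}<K,
$$
a contradiction.

Undoing the scaling, $t_0\ge cR^d$. So the solution exists on $(0,cR^d)$ and satisfies $\|\rho_t\|_\infty\le K/t$ there.

*Step 2: measure data.* Mollification preserves (1.3), so Step 1 and Lemma 1.6 give existence.

Now let $\rho$ be any solution with trace $\mu$. Choose $a'\in(a,M_c)$ with $\kappa_{a'}<K$, for instance $a'=N$. Narrow convergence is uniform on bounded, equi-Lipschitz families of test functions. Hence, for small $s$, the density $\rho_s$ satisfies (1.3) with $a'$ and $R/2$. By uniqueness, Step 1 applies to $\rho_{s+\cdot}$. Letting $s\downarrow0$ gives the density bound, with a smaller $c$. Proposition 2.1 completes the proof of Theorem 1.3 ii). ∎

### 4.3 Critical mass

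Scale to $R=1$, and apply ii) with $K=\kappa_a+1$. Proposition 3.4 with $t_1=c/2$ then gives $\|\rho_t\|_\infty\le C\omega(t)$ throughout the existence interval. In particular, the solution extends globally.

Fix $t$. Set $\Lambda=\sup_{[t/2,t]}\|\rho_s\|_\infty\le C\omega(t)$ and $h=\min\{t/2,1/\Lambda\}$. Then $\|\rho_{t-h+s}\|_\infty\le1/s$ for $0<s\le h$. Proposition 2.1 with $K=1$ gives $\Delta v_t\ge-C_d/h\ge-C\omega(t)$. This proves Theorem 1.3 iii). ∎

## 5. Sharpness of the estimates

We use the symmetrized weak formulation
$$
\frac d{dt}\int\phi\rho=\int\rho^m\Delta\phi-\frac1{2\sigma_d}\iint\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^d}\rho(x)\rho(y).\tag{5.1}
$$
If $\|\rho_t\|_\infty\le K/t$, the right side is bounded by $C\|D^2\phi\|_\infty t^{2/d-1}$. When the trace has finite second moment, truncating $|x|^2$ therefore shows that $I(t)=\int|x|^2\rho_t$ is finite and continuous up to $t=0$. It satisfies
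$$
I'=4M\Big(1-\frac M{8\pi}\Big)\quad(d=2),\qquad I'=2(d-2)\mathcal F[\rho_t]\quad(d>2).\tag{5.2}
$$

### 5.1 Necessity of the mass conditions

We need the following case of the symmetry theorem with a confining potential in [CHVY, Section 2]:

> Let $d>2$, and let $0\le U\in L^1\cap L^\infty$ have finite second moment and satisfy $U^m\in H^1_{\rm loc}$. If $\nabla U^m=U\nabla(\Gamma*U-|x|^2/(2d))$, then $U$ is radially nonincreasing about the origin.

*Proof of Theorem 1.4 i).* By Lemma 2.4, the pressure bound implies a density bound. So assume $\|\rho_t\|_\infty\le K/t$.

Apply (1.1) around an atom with $\lambda\to0$. For the global assertion, take $\lambda\to\infty$ instead. Lemma 1.6 gives a global solution, still called $\rho$, with the same bound and with trace $a\delta_0$. Here $a$ is the mass of the atom, or the total mass, respectively. We must show $a<M_c$.

For $d=2$, this follows from $0<I(t)=4a(1-a/8\pi)t$. Assume $d>2$.

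*Step 1: the energy identity.* Proposition 2.1 gives $\Delta p\ge-C/t$. Since $p$ is bounded, $p\in H^1_{\rm loc}$. Testing with $\rho^m$ times an expanding squared cutoff yields
$$
\int\rho|\nabla p|^2\le\frac Ct\int\rho^m .
$$
Thus $\sqrt\rho\,\nabla v$ is bounded in $L^2$, locally in time. Test (KS) with $(p-\gamma)_+$, which is supported where the solution is classical, and let $\gamma\downarrow0$. This gives $\frac d{dt}\int\frac{\rho^m}{m-1}=-\int\rho\nabla v\cdot\nabla p$. Since $\partial_t\rho$ is locally bounded in $\dot H^{-1}$, we also have $\frac d{dt}\frac12\int\rho u=-\int\rho\nabla v\cdot\nabla u$. Hence $\mathcal F'=-\int\rho|\nabla v|^2$.

*Step 2: a self-similar limit.* The density bound and (5.2) show that
$$
G(t)=t^{1-2/d}\mathcal F[\rho_t]+\frac{t^{-2/d}}{2d}I(t)
$$
is bounded. By Step 1, (1.4) and (5.2),
$$
-tG'(t)=t^{2-2/d}\int\rho\,\Big|\nabla v+\frac x{d\,t}\Big|^2.
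$$
The right side must therefore tend to zero along some sequence $t_j\to\infty$.

The functions $t_j\rho(t_j,t_j^{1/d}\cdot)$ are bounded and equicontinuous, with bounded second moments. A subsequence converges uniformly and in $L^1$ to a density $U$ of mass $a$, which satisfies $\nabla U^m=U\nabla(\Gamma*U-|x|^2/(2d))$. By the quoted theorem, $U$ is radially nonincreasing. Uniqueness for the radial ODE gives $U=U_\kappa$ with $\kappa=U(0)$. Lemma 3.3 yields $a<M_c$. ∎

### 5.2 Divergence of the best constant in dimension 2

We let a small mass diffuse in the field of an almost critical atom. The limiting linear operator is familiar from the outer analysis of concentrating solutions; see [BC]. Its first angular mode violates the Li–Yau inequality.

Let $M_j\le8\pi$ tend to $8\pi$; the constant sequence is allowed. Choose $0<\theta_j\to0$ with $\theta_j\ge8\pi-M_j$. Let $\rho^j$ be a global solution with trace
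$$
(M_j-\theta_j)\delta_0+\theta_j\delta_{e_1}.
$$
It suffices to show that no subsequence satisfies $\Delta v^j_1\ge-\alpha$ with a fixed $\alpha$. Suppose one does.

*Step 1: the limiting equation.* By (5.2), $\int|x|^2\rho^j_t\le5\theta_j$ for $t\le1$. So the mass outside the ball of radius $\theta_j^{1/8}$ is $O(\theta_j^{3/4})$.

Put $f^j=\rho^j/\theta_j$, and use (5.1) with $\phi\in C_c^\infty(\mathbb R^2\setminus\{0\})$. The kernel in the double integral is bounded. Pairs of points both inside the ball contribute zero for large $j$, and pairs both outside contribute $O(\theta_j^{3/2})$. The remaining pairs give
$$
\frac d{dt}\int\phi f^j=\int\Big(\Delta\phi-\frac{4x}{|x|^2}\cdot\nabla\phi\Big)f^j+o(1),
$$
uniformly for $t\le1$.

Along a subsequence, $f^j_t$ therefore converges vaguely on the punctured plane to some $f_t$, for every $t\le1$. The measures $F_t=|x|^2f_t$ have mass at most $5$, and $F_0=\delta_{e_1}$. For $\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$, taking $\phi=|x|^2\psi$ gives
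$$
\frac d{dt}\int\psi\,dF_t=\int\Big(\Delta\psi-\frac4{|x|^2}\psi\Big)dF_t.\tag{5.3}
$$

*Step 2: identification of the limit.* In polar coordinates, take $\psi=J_{\nu_k}(\xi r)e^{-ik\vartheta}$, where $\nu_k=\sqrt{4+k^2}$ and $\xi>0$. This function is admissible in (5.3). At infinity, $\psi$ and $\nabla\psi$ are bounded. At the origin, $\psi=O(r^2)$ and $\nabla\psi=O(r)$, so cutting off at radius $\delta$ costs at most $C\int_0^1F_t(\{\delta\le r\le2\delta\})\,dt\to0$.

Since $\Delta\psi-4\psi/r^2=-\xi^2\psi$, we obtain $\int\psi\,dF_1=e^{-\xi^2}J_{\nu_k}(\xi)$. Weber's formula [Wa, §13.31] states that
$$
\int_0^\infty e^{-\xi^2}J_\nu(\xi)J_\nu(\xi r)\,\xi\,d\xi=\tfrac12e^{-(1+r^2)/4}I_\nu(r/2).
$$
Uniqueness of Hankel transforms and of Fourier coefficients now gives
$$
f_1=\frac{e^{-(1+r^2)/4}}{4\pi r^2}\sum_{k\in\mathbb Z}I_{\nu_k}(r/2)e^{ik\vartheta}.
$$
With $\beta=\sqrt5-2\in(0,1)$, the power series of $I_\nu$ yields constants $c_0,c_1>0$ such that
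$$
f_1=c_0\big(1+c_1r^\beta\cos\vartheta+o(r^\beta)\big)\qquad(r\downarrow0).\tag{5.4}
$$

*Step 3: passage to the limit in the inequality.* Let $D$ be a disc of diameter at most one, compactly contained in a punctured neighborhood of the origin on which $f_1>0$. Put $m_j=\int_D\rho_1^j\to0$ and $h_j=\Gamma*(\rho^j_1\mathbf 1_D)$. Then $h_j\ge0$ on $D$. As in [BrM], Jensen's inequality gives $\int_De^{2\pi h_j/m_j}\le C$. Hence $e^{h_j}\to1$ in $L^1(D)$.

The functions $H_j=\log f^j_1-h_j+\alpha|x|^2/4$ are subharmonic in $D$. Since $e^{H_j}$ is bounded in $L^1(D)$, they are locally bounded above. A subsequence converges almost everywhere, either to $-\infty$ or to a subharmonic function $H$. Accordingly, $f_1^j$ converges in $L^1_{\rm loc}(D)$ to zero or to $e^{H-\alpha|x|^2/4}$. The first alternative is excluded, so $\Delta\log f_1\ge-\alpha$ in the punctured neighborhood.

By (5.4), the functions $s^{-\beta}\log(f_1(sx)/c_0)$ converge locally uniformly on $\mathbb R^2\setminus\{0\}$ to $c_1r^\beta\cos\vartheta$ as $s\downarrow0$. Their Laplacians are at least $-\alpha s^{2-\beta}$, so the limit is subharmonic. But
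$$
\Delta(r^\beta\cos\vartheta)=(\beta^2-1)r^{\beta-2}\cos\vartheta
$$
changes sign. This contradiction proves Theorem 1.4 ii) for $d=2$. ∎

### 5.3 Divergence of the best constant in dimension $d>2$

The upper bound follows from Theorem 1.3 i) and (1.2). By Lemma 3.3, the remaining assertions follow from the next proposition. Its proof follows a small droplet which is compressed transversally as it falls toward a concentrated profile.

**Proposition 5.1.** *If $\kappa$ is sufficiently large and $\mathsf M(\kappa)<M\le M_c$, then $C^*(M)\ge c_d\kappa^{2/d}$.*

*Proof.* *Step 1: the construction.* Let $\bar\rho_t=(1+t)^{-1}U_\kappa((1+t)^{-1/d}\cdot)$, with potential $\bar u$. Set
$$
X(t)=\big(\mathsf M(\kappa)(1-t)/\omega_d\big)^{1/d}e_1,\qquad\tau=C_1/\kappa,\qquad T=1-\tau.
$$
By Lemma 3.3, we can choose $C_1=C_1(d)$ so that, for large $\kappa$, we have $T\ge1/2$ and $X(t)\notin\operatorname{supp}\bar\rho_t$ on $[0,T]$. Newton's theorem gives $X'=\nabla\bar u(t,X)$ and
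$$
D^2\bar u(t,X(t))=\frac{\operatorname{diag}(\lambda_1,\dots,\lambda_d)}{1-t},\qquad\lambda_1=1-\frac1d,\quad\lambda_2=\dots=\lambda_d=-\frac1d.\tag{5.5}
$$

For small $\ell>0$, let $\rho$ be the bounded solution starting from
$$
U_\kappa+\ell^{2/(m-1)}\mathbf 1_{B_\ell(X(0))}+g_\ell .
$$
Here $g_\ell$ is the multiple of $\mathbf 1_{\{1/\ell<|x|<2/\ell\}}$ that makes the total mass equal to $M$. The droplet has mass $\theta=\omega_d\ell^{d^2/(d-2)}$.

From now on $\kappa$ is fixed, and $o(1)$ refers to $\ell\to0$. Constants $C$ may depend on $\kappa$, but $c_d$ and $C_d$ do not.

By Propositions 1.5(a), 3.4(a) and 2.1, the solution is global, $\rho\le C$, and $\Delta p_t\ge-C/t$ on $(0,1]$. Lemma 1.6 and uniqueness give $\rho\to\bar\rho$ locally uniformly for $t>0$. Together with (1.6) and the bounds in $L^1\cap L^\infty$, this shows that $\rho_t\to\bar\rho_t$ vaguely, uniformly for $t\in[0,T]$. It also shows that $\nabla u\to\nabla\bar u$ locally uniformly on $[0,T]\times\mathbb R^d$.

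*Step 2: the droplet remains isolated.* Let $\Theta_t$ be the flow of $\nabla\bar u$, which is smooth near the trajectory $X$. Fix a small $\delta>0$. On the shell $\{\delta/2\le|x-X(0)|\le3\delta/2\}$, choose a smooth function $\psi_0$ which equals $3$ on the middle sphere and is negative near the boundary.

On the transported shell set $\psi=\psi_0\circ\Theta_t^{-1}-t$. For small $\ell$ we have $\partial_t\psi+\nabla u\cdot\nabla\psi\le0$, and the initial datum vanishes on the shell. Define
$$
E_j=\sup_{t\le T}\int_{\{\psi>1-2^{-j}\}}\rho_t .
$$
Step 1 gives $E_0=o(1)$. Lemma 2.4, on balls of radius $c2^{-j}$, gives
$$
\rho_t\le C2^{jd}E_j^{2/d}/t\qquad\text{on }\{\psi>1-\tfrac342^{-j}\},
$$
where the constants may also depend on $\delta$.

Test (KS) with $\zeta_j(\psi)$, where $\zeta_j$ increases smoothly from $0$ to $1$ between $1-\frac342^{-j}$ and $1-2^{-j-1}$. The transport terms are nonpositive. Hence
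$$
E_{j+1}\le C4^jE_j\int_0^T\big(2^{jd}E_j^{2/d}/t\big)^{m-1}dt\le C2^{jd}E_j^{1+2(m-1)/d}.
$$
For small $\ell$, this recursion forces $E_j\to0$. So $\rho_t$ vanishes near $\Theta_t(\partial B_\delta(X(0)))$, and the mass enclosed by that surface remains $\theta$.

Apply this once with a fixed $\delta$, and then with arbitrarily small $\delta$. We obtain a fixed $r_0>0$ such that
$$
f_t=\rho_t\mathbf 1_{B_{r_0}(X(t))}
$$
has mass $\theta$ and is supported within distance $o(1)$ of $X(t)$, uniformly on $[0,T]$. It solves $\partial_tf=\Delta f^m-\operatorname{div}(f\nabla u)$. Corollary 3.2 gives $\|f_t\|_\infty\le\kappa_\theta/t\le C_d\theta^{2/d}/t$. Therefore
$$
e(t):=\frac1\theta\int f_t^m\le C_d\,\ell^2t^{1-m}.\tag{5.6}
$$

*Step 3: transversal compression.* Let $\bar x$ be the barycenter of $f$, and set $Q_i=\theta^{-1}\int(x_i-\bar x_i)^2f$. Then
$$
Q_i'=2e+\frac2\theta\int(x_i-\bar x_i)\,\partial_iu\,f .
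$$
By symmetrization, the contribution of $\Gamma*f$ is nonpositive. The field $\nabla\Gamma*(\rho-f)$ is harmonic in $B_{r_0}(X(t))$ and converges uniformly there to $\nabla\bar u$. Its derivative thus converges to (5.5), uniformly on the convex hull of $\operatorname{supp}f_t$. Consequently
$$
Q_i'\le C_d\ell^2t^{1-m}+\frac{2\lambda_i}{1-t}Q_i+o(1)\sum_jQ_j,\qquad Q_i(0)\le\ell^2 .
$$
Gronwall's lemma first gives $\sum_jQ_j\le C\ell^2$. Next, $t^{1-m}(1-t)^{2\lambda_i}$ is integrable on $(0,1)$, because $d>2$. Integrating each inequality therefore gives, for small $\ell$,
$$
Q_i(T)\le C_d\,\ell^2\tau^{-2\lambda_i}.\tag{5.7}
$$
Since $\sum_i\lambda_i=0$, Chebyshev's inequality places half the mass of $f_T$ in a box of volume at most $C_d\ell^d$. Hölder's inequality then gives
$$
e(T)\ge c_d(\theta/\ell^d)^{m-1}\ge c_d\ell^2.\tag{5.8}
$$

*Step 4: conclusion.* Assume $C^*(M)<\infty$. At time $T$ we have $\Delta P(f)\ge-\alpha$, with $\alpha=2C^*(M)+o(1)$. Testing with $f^m$ gives $\int f|\nabla P(f)|^2\le\alpha\theta e$. On the other hand,
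$$
\theta e=-\int(x_2-\bar x_2)f\,\partial_2P(f)\le(\theta Q_2)^{1/2}(\alpha\theta e)^{1/2}.
$$
By (5.7) and (5.8), $\alpha\ge e/Q_2\ge c_d\tau^{-2/d}$. Let $\ell\to0$ and recall that $\tau=C_1/\kappa$. ∎

## 6. Justification of the approximation

We prove Proposition 1.5. As noted in [EFS], simply lifting the density by a positive constant is incompatible with finite mass. In (1.5) the constant is subtracted in the Poisson equation, in the spirit of [JL]. This makes the equation uniformly parabolic while preserving the computation in Lemma 2.2.

*Step 1: uniqueness.* We follow the $\dot H^{-1}$ method of [BRB]. Let $\rho_1,\rho_2$ be bounded solutions with the same trace. Put
$$
w=\rho_1-\rho_2,\qquad Z=\nabla\Gamma*w,\qquad g=\rho_1^m-\rho_2^m,\qquad F=\rho_1Z+w\nabla u_2 .
$$
Then $\partial_tw=\Delta g-\operatorname{div}F$, and $w,g,F$ are bounded in $L^1\cap L^\infty$. At low frequencies,
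$$
|\hat Z(t,\xi)|\le\int_0^t\big(|\xi||\hat g|+|\hat F|\big)\,ds .
$$
So $Z\in H^1\cap L^\infty$, also when $d=2$, and $y=\|Z\|_2^2$ vanishes at $t=0$. Plancherel's theorem, the inequality $gw\ge0$ and an integration by parts give
$$
\tfrac12y'=-\int gw+\int F\cdot Z\le C\int(1+|D^2u_2|)|Z|^2 .
$$
The Calderón–Zygmund bound $\|D^2u_2\|_q\le Cq$, for $q\ge2$, yields $y'\le Cq\,y^{1-1/q}$. Thus $y\le(Ct)^q$. Letting $q\to\infty$ gives $y=0$ on a short interval, and the argument can be repeated.

*Step 2: the regularized equation.* Choose $0\le n_0^\varepsilon\in C_c^\infty$ converging to $\rho_0$ in $L^1$, with $n_0^\varepsilon\le\|\rho_0\|_\infty$. In terms of $n$, equation (1.5) reads
$$
\partial_tn=\operatorname{div}\big(m(n+\varepsilon)^{m-1}\nabla n\big)-\nabla u\cdot\nabla n+(n+\varepsilon)n .
$$
It is uniformly parabolic, and the nonlocal term is of lower order. The classical theory [LSU], with a fixed point in the drift, gives a nonnegative solution in $C_tL^1_x$ with bounded spatial derivatives of every order. It persists as long as it is bounded. By interpolation, it decays at infinity together with its derivatives. Integration and the maximum principle give
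$$
\int n_t^\varepsilon=e^{\varepsilon t}\int n_0^\varepsilon,\qquad\|\rho_t^\varepsilon\|_\infty\le\big(\|\rho_s^\varepsilon\|_\infty^{-1}-(t-s)\big)^{-1}\tag{6.1}
$$
for $0\le t-s<\|\rho^\varepsilon_s\|_\infty^{-1}$.

*Step 3: convergence.* Bounded nonnegative solutions of $\partial_t\rho=\Delta\rho^m-\operatorname{div}(\rho b)$ satisfy interior Hölder estimates depending only on $d$, $m$ and the bounds on $\rho$ and $b$. See [LSU] for $m=1$ and [KZ] for $m>1$. So the $\rho^\varepsilon$ are uniformly Hölder continuous for positive times, on any interval where they are uniformly bounded.

On such an interval, $0\le(\rho^\varepsilon)^m-\varepsilon^m\le Cn^\varepsilon$, and
$$
\frac d{dt}\int\phi\,n^\varepsilon=\int\Big[\big((\rho^\varepsilon)^m-\varepsilon^m\big)\Delta\phi+n^\varepsilon\nabla u^\varepsilon\cdot\nabla\phi+\varepsilon n^\varepsilon\phi\Big].
$$
This gives tightness, and weak equicontinuity up to $t=0$. Tightness and the Hölder bound imply uniform smallness at infinity. Hence a subsequence of $n^\varepsilon$ converges, uniformly and in $L^1$ away from $t=0$, to a bounded solution with trace $\rho_0$. By Step 1 the whole family converges. Together with (6.1), this proves (a).

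Now let $\rho$ be any solution, bounded by $\Lambda$ on $[t_0,t_2]$, and start the approximation at $t_0$. By (6.1), a bound $2\Lambda$ at one time gives the bound $4\Lambda$ for a further time $1/(4\Lambda)$. Uniform convergence to $\rho$ restores the bound $2\Lambda$ at the end of that interval. Finitely many repetitions cover $[t_0,t_2]$. This proves (c), as well as the continuity and decay in (b).

*Step 4: regularity.* The drift is Hölder continuous in time and space, by the interpolation bound preceding (1.6) applied to differences. On $\{\rho>0\}$ the equation is locally uniformly parabolic. Schauder estimates, first in divergence form and then in nondivergence form, give $\rho\in C^{1,2}$ there. For $d=2$ they apply everywhere, and the strong maximum principle gives $\rho>0$. ∎
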